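\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\m}{\mathfrak m}
\newcommand{\RR}[1]{R\langle\langle #1\rangle\rangle}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\begin{document}

\title[Splitting of quivers with potentials]
{Quivers with potentials: a short proof of the Splitting Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, over an arbitrary field, of the Splitting Theorem
of Derksen, Weyman and Zelevinsky. The splitting is constructed by
completing a product, and the reduced part is shown to be unique by
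passing to a single quotient of the complete path algebra. We then deduce
that mutations of quivers with potentials, and of their decorated
representations, are well-defined involutions.
\end{abstract}


\maketitle
\tableofcontents

\section{Introduction}

A \emph{quiver with potential} (QP) consists of a quiver without loops and
a possibly infinite linear combination $S$ of its cyclic paths. Derksen,
Weyman and Zelevinsky \cite{dwz} extended quiver mutations to QPs and their
representations. The hard step in a mutation is the removal of oriented
$2$-cycles, and it is made possible by their Splitting Theorem
\cite[Theorem~4.6]{dwz}. Informally, the theorem says that in suitable
coordinates $x,y,z$ on the complete path algebra one has
$$S\sim \sum_p y_pz_p+W(x),$$
where $\sim$ is cyclic equivalence and all terms of $W$ have degree at
least~$3$; and that $W$ is unique up to a change of the coordinates~$x$.

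In \cite{dwz} the coordinates are obtained from an infinite composition of
automorphisms. Uniqueness takes considerably more work. Comparing two
splittings leaves an error term in the square of the Jacobian ideal. This
term is removed by a second infinite composition, which relies on a
noncommutative Taylor formula and on an appendix about closed subspaces of
topological vector spaces. The arguments of \cite{dwz} were adapted to
species in \cite{gl} and to ice quivers in \cite{pr}. Recent versions of
the theorem treat separable vertex algebras \cite{fei} and, for existence,
quivers with loops \cite{hz}; a counterpart for $A_\infty$-algebras is the
decomposition theorem in \cite{kaj}.

The proof given here consists of two observations.
\begin{enumerate}
\item[{\bf 1.}] If the quadratic part of $S$ is $\sum y_pz_p$, then the
equation
$$S\sim\sum_p (y_p+u_p)(z_p+v_p)+W(x)$$
can be solved for $u_p,v_p,W$ one degree at a time. Nothing is ever
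substituted into~$S$.
\item[{\bf 2.}] If $\sum y_pz_p+W(x)\sim\sum y'_pz'_p+W'(x')$, divide by
the closed ideal generated by the $y_p$ and the $z'_p$. Both sums vanish,
and each of $x$ and $x'$ is a coordinate system on the quotient.
\end{enumerate}
The only tools are the rank of a matrix and the formal inverse function
theorem. In particular, the Jacobian ideal does not enter the proof.

Both observations have commutative ancestors. The first is a form of
completing the square; for explicit recursions of this kind see
\cite[Proposition~3.2]{pae}. The work closest to the second is that of
Greuel and Pfister \cite{gp} on the splitting lemma for commutative power
series. In the spirit of Witt's cancellation theorem \cite{witt}, they use
the implicit function theorem to find a substitution under which the two
quadratic summands cancel, with a separate argument in characteristic~$2$.
We follow the same strategy. What is particular to our argument is the
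choice of the ideal. Since there are no loops, an ordering of the vertices
separates the $y$'s from the $z$'s in all splittings at once, so one may
take half of the generators from each splitting. This requires neither
commutativity nor any assumption on the field.

The paper is organized as follows. Section~\ref{sec:path} fixes the
notation. Section~\ref{sec:split} contains the statement and the entire
proof of the Splitting Theorem. The remaining sections show that the main
results of \cite{dwz} on mutations also need nothing more. In
Section~\ref{sec:mut} we prove that mutation of QPs is a well-defined
involution; the computations there are those of \cite{dwz} in matrix form.
In Section~\ref{sec:reps} we do the same for decorated representations.
There we characterize the mutated representation by conditions which are
symmetric in the old and the new representation, and this replaces the
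explicit isomorphisms constructed in \cite{dwz}. No result of \cite{dwz} is
used without proof.

\section{Path algebras, coordinates and potentials}
\label{sec:path}

Fix a field $K$ and a vertex set $Q_0=\{1,\dots,n\}$. Let $R=K^{Q_0}$, with
primitive idempotents $e_i$. All quivers are finite and have no loops. A
quiver is recorded by its \emph{arrow span}, the $R$-bimodule
$A=\bigoplus_{i\ne j}A_{i,j}$, where $A_{i,j}=e_iAe_j$ has as a basis the
arrows $c$ with head $h(c)=i$ and tail $t(c)=j$. The \emph{complete path
algebra} is
$$\Lambda=\RR{A}=\prod_{d\ge0}A^d,$$
where $A^d$ is spanned by the paths of length~$d$. It carries the $\m$-adic
topology, where $\m=\prod_{d\geq 1}A^d$. We write $u^{(d)}$ for the
component of $u\in\Lambda$ in $A^d$, and call $u^{(1)}$ the \emph{linear
part} of~$u$.

Homomorphisms of complete path algebras are required to be the identity
on~$R$. They preserve $\m$, because $e_i\Lambda e_j\subseteq\m$ for
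$i\neq j$, and so they are continuous. To define a homomorphism
$\Lambda\to\Lambda'$ is to choose an element of $e_i\Lambda'e_j$ for every
arrow in $A_{i,j}$.

A \emph{coordinate system} on $\Lambda$ is a family $x$ of elements, each
lying in some $e_i\Lambda e_j$ with $i\ne j$, whose linear parts form a
basis of~$A$. Regard the members of $x$ as the arrows of a new quiver. The
evaluation map $\RR{x}\to\Lambda$ is bijective on $\m/\m^2$, hence on each
of its tensor powers $\m^d/\m^{d+1}$, and hence is an isomorphism by
completeness. This is the formal inverse function theorem: every element of
$\Lambda$ is a unique power series in~$x$. Sorting the monomials, we see
that for a coordinate system divided into two subfamilies $x$ and $w$,
\begin{equation}
\label{eq:complement}
\Lambda=\RR{x}\oplus(w),
\end{equation}
where $(w)$ denotes the closed two-sided ideal generated by~$w$.

A \emph{potential} is a possibly infinite linear combination of cyclic
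paths of positive length. Two potentials are \emph{cyclically equivalent},
written $S\sim S'$, if $S-S'$ lies in the closed span of the commutators.
This means that, for each cyclic path, the coefficients of its distinct
rotations have the same sum in $S$ as in~$S'$. Thus $\sim$ is preserved by
homomorphisms and can be tested in each degree separately. The \emph{cyclic
derivative} with respect to an arrow $c$ is the continuous linear map given
on cyclic paths by
$$\partial_c(c_1\cdots c_d)=\sum_{r:\,c_r=c}c_{r+1}\cdots c_d\,c_1\cdots c_{r-1};$$
it takes equal values on cyclically equivalent potentials.

A \emph{QP} is a pair $(A,S)$, where $S$ is a potential in $\RR{A}$. (In
\cite{dwz} one also asks that no two rotations of a path occur in~$S$. This
can always be arranged within the class of~$S$.) A \emph{right-equivalence}
$(A,S)\to(A',S')$ is an isomorphism $\varphi:\RR{A}\to\RR{A'}$ with
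$\varphi(S)\sim S'$. Direct sums are defined by
$(A,S)\oplus(A',S')=(A\oplus A',S+S')$.

\section{The Splitting Theorem}
\label{sec:split}

For a QP $(A,S)$, let $A_{\rm triv}\subseteq A$ be the span of the elements
$\partial_cS^{(2)}$, and let $A_{\rm red}=A/A_{\rm triv}$. The QP is
\emph{reduced} if $S^{(2)}=0$, and \emph{trivial} if $S=S^{(2)}$ and
$A_{\rm triv}=A$.

\begin{theorem}[Splitting Theorem, {\cite[Theorem~4.6]{dwz}}]
\label{th:split}
Any QP $(A,S)$ is right-equivalent to a direct sum
$(A_{\rm triv},S_{\rm triv})\oplus(A_{\rm red},S_{\rm red})$ in which the
first summand is trivial and the second is reduced. Up to
right-equivalence, both summands depend only on the right-equivalence class
of $(A,S)$.
\end{theorem}

We begin with the quadratic part. Exactly one of the two rotations of a
cyclic $2$-path lies in $A_{i,j}A_{j,i}$ with $i<j$. So $S^{(2)}$ is
cyclically equivalent to a unique tensor
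$\tau\in\bigoplus_{i<j}A_{i,j}\otimes A_{j,i}$. Writing each component of
$\tau$ with as few summands as possible, we get
\begin{equation}
\label{eq:tau}
\tau=\sum_{p=1}^N y_p\otimes z_p,\qquad y_p\in A_{i,j},\quad z_p\in A_{j,i}
\quad(i<j\text{ depending on }p),
\end{equation}
where the $y_p$ and $z_p$ are linearly independent. In any such expression,
the span $A^+$ of the $y_p$ and the span $A^-$ of the $z_p$ are the column
space and the row space of~$\tau$. Hence they depend only on~$S$, and
$A_{\rm triv}=A^+\oplus A^-$. In particular, a trivial QP has potential
cyclically equivalent to $\sum y_pz_p$ for some basis $(y,z)$ of its arrow
span, so it is determined by that bimodule up to right-equivalence.

\begin{definition}
\label{def:splitting}
A \emph{splitting} of $(A,S)$ is a coordinate system $(x,y,z)$ on
$\Lambda$, together with a potential $W\in\RR{x}\cap\m^3$, such that
$$S\sim\sum_{p=1}^N y_pz_p+W.$$
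Here $y_p\in e_i\Lambda e_j$ and $z_p\in e_j\Lambda e_i$ for some $i<j$
depending on~$p$.
\end{definition}

Taking terms of degree $2$, we see that the linear parts of $y$ and $z$
give an expression \eqref{eq:tau}. Therefore, for every splitting,
\begin{equation}
\label{eq:linear}
\text{the linear parts of $y$ and of $z$ are bases of $A^+$ and of $A^-$,}
\end{equation}
and those of $x$ give a basis of $A_{\rm red}$. By the inverse function
theorem, a splitting provides a right-equivalence as in
Theorem~\ref{th:split}. Conversely, any right-equivalence from the sum of a
trivial and a reduced QP to $(A,S)$ provides a splitting, by the above
description of trivial QPs. Right-equivalences carry splittings to
splittings, and \eqref{eq:linear} determines the trivial summand. So the
theorem amounts to the next two propositions.

\begin{proposition}
\label{pr:exist}
Every QP has a splitting.
\end{proposition}

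\begin{proof}
Take $y,z$ as in \eqref{eq:tau}, and extend them to a basis of arrows
$(x,y,z)$ of~$A$. We look for $u_p,v_p\in\m^2$, with the same endpoints as
$y_p,z_p$ respectively, and for a potential $W\in\RR{x}\cap\m^3$, such that
$$S\sim\sum_p(y_p+u_p)(z_p+v_p)+W.$$
Then $(x,\,y+u,\,z+v)$ and $W$ form a splitting. The required relation
holds in degree~$2$. In degree $d\geq3$ it reads
$$\sum_p\bigl(y_pv_p^{(d-1)}+u_p^{(d-1)}z_p\bigr)+W^{(d)}
\ \sim\ S^{(d)}-\sum_p\sum_{r=2}^{d-2}u_p^{(r)}v_p^{(d-r)}.$$
The right-hand side involves only components of $u_p,v_p$ of degree at most
$d-2$, which are known by induction on~$d$. Each cyclic path occurring in
it can be rotated to begin with some $y_p$, or can be rotated to end with
some $z_p$, or consists of arrows from~$x$ only. Collecting the three kinds
of terms defines $v_p^{(d-1)}$, $u_p^{(d-1)}$ and $W^{(d)}$.
\end{proof}

\begin{proposition}
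\label{pr:unique}
Let $(x,y,z;W)$ and $(x',y',z';W')$ be splittings of $(A,S)$, and let
$I=(y,z')$. There is an isomorphism $\theta:\RR{x}\to\RR{x'}$ such that
$\theta(W)\sim W'$ in $\RR{x'}$, and $\theta(u)-u\in I$ for all
$u\in\RR{x}$.
\end{proposition}

\begin{proof}
By \eqref{eq:linear}, both $(x,y,z')$ and $(x',y,z')$ are coordinate
systems. So \eqref{eq:complement} gives
$$\RR{x}\oplus I=\Lambda=\RR{x'}\oplus I.$$
Hence the projection $\theta:\Lambda\to\RR{x'}$ along $I$ is a homomorphism
which restricts to an isomorphism $\RR{x}\to\RR{x'}$. Apply it to the
relation
$$\sum_p y_pz_p+W\sim\sum_p y'_pz'_p+W'.$$
Both sums lie in $I$, so $\theta(W)\sim W'$.
\end{proof}

This proves Theorem~\ref{th:split}. The summand $(A_{\rm red},S_{\rm red})$
is called the \emph{reduced part} of $(A,S)$.

\begin{remark}
The comparison in \cite{dwz} is made modulo the ideal $(y',z')$. The sum
$\sum y_pz_p$ need not vanish in that quotient, and its image is the error
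term mentioned in the introduction. With the ideal $(y,z')$ there is no
error term, which is why \cite[Proposition~4.10, Lemmas~4.11 and~4.12,
Section~13]{dwz} are not needed.
\end{remark}

\section{Mutations of quivers with potentials}
\label{sec:mut}

From now on, $k$ is a fixed vertex, and we consider only quivers in which
no oriented $2$-cycle passes through~$k$. Arrange the arrows with head $k$
in a row $a=(a_p)$, and those with tail $k$ in a column $b=(b_q)$. The
letter $c$ will stand for the other arrows. The algebra
$\Lambda^\circ=(1-e_k)\Lambda(1-e_k)$ is the complete path algebra on the
vertices other than $k$ whose arrows are the $c$ and the entries $b_qa_p$
of the matrix~$ba$.

Let $\wt A$ be spanned by the arrows $c$, a new arrow $[b_qa_p]$ for each
product $b_qa_p$, and the reversed arrows $a_p^\star$ and $b_q^\star$. We
view $[ba]$ as a matrix, $a^\star$ as a column and $b^\star$ as a row. The
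new quiver again has no loops and no $2$-cycles through~$k$. Replacing
$b_qa_p$ by $[b_qa_p]$ defines an embedding $u\mapsto[u]$ of
$\Lambda^\circ$ into $\RR{\wt A}$. After rotating its terms, we may assume
that $S\in\Lambda^\circ$; the cyclic equivalence class of $[S]$ depends only
on that of~$S$. As in \cite{dwz}, put
$$\wt\mu_k(A,S)=(\wt A,\wt S),\qquad \wt S=[S]+b^\star[ba]a^\star,$$
and define the \emph{mutation} $\mu_k(A,S)$ to be the reduced part of
$\wt\mu_k(A,S)$.

\begin{theorem}[{\cite[Corollary~5.4, Theorem~5.7]{dwz}}]
\label{th:mut}
The mutation $\mu_k$ is a well-defined involution on right-equivalence
classes of reduced QPs without $2$-cycles through~$k$.
\end{theorem}

\begin{proof}
{\bf Step 1: $\mu_k$ is well defined.}
Let $\varphi:(A,S)\to(A',S')$ be a right-equivalence. Splitting off the
arrow at $k$ from each path, write
\begin{equation}
\label{eq:CD}
\varphi(a)=a'C,\qquad\varphi(b)=Db',
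\end{equation}
where $C$ and $D$ are matrices with entries in the appropriate components
$e_i\Lambda'^\circ e_j$. Their constant terms are the matrices of the
linear part of $\varphi$ on $e_kA$ and $Ae_k$. These are invertible, so $C$
and $D$ are invertible by the geometric series. Define
$\wt\varphi:\RR{\wt A}\to\RR{\wt{A'}}$ by
\begin{equation}
\label{eq:phi-tilde}
\wt\varphi([u])=[\varphi(u)],\qquad
\wt\varphi(a^\star)=[C^{-1}]\,a'^\star,\qquad
\wt\varphi(b^\star)=b'^\star\,[D^{-1}].
\end{equation}
It maps $[\Lambda^\circ]$ isomorphically onto $[\Lambda'^\circ]$, and its
linear part on the starred arrows is invertible, so it is an isomorphism.
Since $\wt\varphi([ba])=[D][b'a'][C]$, it sends $b^\star[ba]a^\star$ to
$b'^\star[b'a']a'^\star$. Also $\wt\varphi([S])\sim[S']$. Thus $\wt\varphi$
is a right-equivalence, and Theorem~\ref{th:split} shows that $\mu_k$ is
well defined.

{\bf Step 2: $\mu_k$ is an involution.}
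A trivial summand has no arrows at $k$, so adding it commutes with
$\wt\mu_k$. By Step~1 and Theorem~\ref{th:split}, $\mu_k^2(A,S)$ is
therefore the reduced part of $(B,T)=\wt\mu_k^2(A,S)$. We identify
$a^{\star\star}=a$ and $b^{\star\star}=b$. Then the arrows of $B$ are those
of $A$ together with the entries of $[ba]$ and of $Z=[a^\star b^\star]$,
and
$$T\sim[S]+\tr([ba]Z)+aZb\sim[S]+\tr(YZ),\qquad\text{where } Y=[ba]+ba.$$
Let $\varepsilon:\Lambda\to\RR{B}$ be the embedding that fixes $a$ and $c$
and sends $b$ to $-b$. Substitute $[ba]=Y-ba$ in $[S]$. The terms free of
$Y$ add up to $\varepsilon(S)$, and the others can be rotated to begin with
an entry of~$Y$. Hence $[S]\sim\varepsilon(S)+\tr(YF)$, where the entries
of $F$ are series in $a,b,c,Y$, and so
\begin{equation}
\label{eq:twice}
T\sim\tr\bigl(Y(Z+F)\bigr)+\varepsilon(S).
\end{equation}
As $F$ does not involve $Z$, the family $(a,-b,c,Y,Z+F)$ is a coordinate
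system. As $S$ is reduced, \eqref{eq:twice} is a splitting, once the two
factors in each product are put in the order required by
Definition~\ref{def:splitting}. So $\varepsilon$ identifies $(A,S)$ with
the reduced part of $(B,T)$.
\end{proof}

\section{Decorated representations and their mutations}
\label{sec:reps}

The \emph{Jacobian ideal} $J(S)$ is the closed ideal of $\Lambda$ generated
by the cyclic derivatives of~$S$. A \emph{decorated representation} of
$(A,S)$ is a pair $\mathcal M=(M,V)$, where $M$ is a finite-dimensional
$\Lambda/J(S)$-module and $V$ is a finite-dimensional $R$-module. We write
$M_i=e_iM$ and $V_i=e_iV$. Since $\m$ lies in the Jacobson radical of
$\Lambda$, some power of $\m$ annihilates~$M$. We call $(M,V)$
\emph{right-equivalent} to a decorated representation $(M',V')$ of
$(A',S')$ if $V\cong V'$ and $M$ is isomorphic to the pullback
$\varphi^*M'$ along some right-equivalence $\varphi:(A,S)\to(A',S')$.

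We need the following standard consequence of the cyclic chain rule; see
\cite{rss} and \cite[Proposition~3.7]{dwz}.

\begin{lemma}
\label{lem:chain}
If $\varphi:\Lambda\to\Lambda'$ is an isomorphism, then
$\varphi(J(S))=J(\varphi(S))$.
\end{lemma}

\begin{proof}
Each occurrence of an arrow $g'$ in $\varphi(S)$ comes from the image of an
arrow $g$ occurring in~$S$. Thus
$$\partial_{g'}\varphi(S)=\sum_{g,w,w'}\lambda^g_{w,w'}\;
w'\,\varphi(\partial_gS)\,w,$$
where $\lambda^g_{w,w'}$ is the coefficient of the path $wg'w'$ in
$\varphi(g)$. So $J(\varphi(S))\subseteq\varphi(J(S))$. The same argument
for $\varphi^{-1}$ gives the opposite inclusion.
\end{proof}

Hence $J(S)$ can be computed in any coordinates. For a splitting
$(x,y,z;W)$, it contains $y$, $z$ and the cyclic derivatives of~$W$.
Restricting $M$ to $\RR{x}$ and keeping $V$, we get a decorated
representation $\mathcal M_{\rm red}$ of the reduced part. For two
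splittings, the ideal $I=(y,z')$ of Proposition~\ref{pr:unique} lies in
$J(S)$, so $u$ and $\theta(u)$ act on $M$ in the same way. This shows that
\begin{equation}
\label{eq:red}
\text{the class of $\mathcal M$ determines the class of
$\mathcal M_{\rm red}$,}
\end{equation}
where classes are taken with respect to right-equivalence.

Next we recall the construction of $\wt\mu_k(\mathcal M)$ from \cite{dwz}.
Put $M_{\rm in}=\bigoplus_pM_{t(a_p)}$ and
$M_{\rm out}=\bigoplus_qM_{h(b_q)}$, and consider the maps
$$M_{\rm in}\xrightarrow{\ \alpha\ }M_k\xrightarrow{\ \beta\ }
M_{\rm out}\xrightarrow{\ \gamma\ }M_{\rm in}$$
given by the row $a$, the column $b$, and the matrix of elements
$\gamma_{p,q}\in\Lambda^\circ\cap\m$ defined by
$[\gamma_{p,q}]=\partial_{[b_qa_p]}[S]$. We have $\alpha\gamma=0$ and
$\gamma\beta=0$, since the entries of these products are the actions of
$\partial_{b_q}S$ and $\partial_{a_p}S$. Choose a retraction
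$\rho:M_{\rm out}\to\ker\gamma$ and a section
$\sigma:\ker\alpha/\im\gamma\to\ker\alpha$, and let
$\pi:\ker\gamma\to\ker\gamma/\im\beta$ be the projection. Define
$\wt\mu_k(\mathcal M)=(\ol M,\ol V)$ by keeping the spaces at the vertices
other than $k$, and setting
$$\ol M_k=\frac{\ker\gamma}{\im\beta}\oplus\im\gamma\oplus
\frac{\ker\alpha}{\im\gamma}\oplus V_k,\qquad
\ol V_k=\frac{\ker\beta}{\ker\beta\cap\im\alpha}.$$
The arrows $c$ and $[b_qa_p]$ act as $c$ and $b_qa_p$ do on~$M$. The row
$b^\star$ and the column $a^\star$ act by the maps
$\ol\alpha:M_{\rm out}\to\ol M_k$ and $\ol\beta:\ol M_k\to M_{\rm in}$
given by
$$\ol\alpha(m)=(-\pi\rho m,\,-\gamma m,\,0,\,0),\qquad
\ol\beta(m_1,m_2,m_3,m_4)=m_2+\sigma m_3.$$
The \emph{mutation} of $\mathcal M$ is
$\mu_k(\mathcal M)=\wt\mu_k(\mathcal M)_{\rm red}$.

\begin{theorem}[{\cite[Corollary~10.12, Theorem~10.13]{dwz}}]
\label{th:rep}
The mutation $\mu_k$ is a well-defined involution on right-equivalence
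classes of decorated representations of reduced QPs without $2$-cycles
through~$k$.
\end{theorem}

We shall deduce this from a description of $\wt\mu_k(\mathcal M)$ that
involves no choices. For composable linear maps $\alpha$ and $\beta$, put
$$d(\alpha,\beta)=\dim\ker\beta-\dim(\ker\beta\cap\im\alpha).$$

\begin{lemma}
\label{lem:factor}
Fix finite-dimensional spaces $X$ and $X'$. A diagram
$X\xrightarrow{\alpha}U\xrightarrow{\beta}X'$ with $\dim U<\infty$ is
determined, up to an isomorphism of the middle term, by the map
$\beta\alpha$, the subspaces $\ker\alpha$ and $\im\beta$, and the number
$d=d(\alpha,\beta)$.
\end{lemma}

\begin{proof}
Fix a complement $G$ of $\im\beta\alpha$ in $\im\beta$; this choice refers
only to the given data. Let $G'\subseteq U$ be a subspace that $\beta$ maps
isomorphically onto $G$, and let $E$ be a complement of
$\ker\beta\cap\im\alpha$ in $\ker\beta$. Then
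$$U=\im\alpha\oplus G'\oplus E\cong(X/\ker\alpha)\oplus G\oplus K^d.$$
Here $\alpha$ becomes the natural map to the first summand. On the three
summands, $\beta$ becomes the map induced by $\beta\alpha$, the inclusion,
and zero.
\end{proof}

\begin{proposition}
\label{pr:char}
The pair $\wt\mu_k(\mathcal M)$ is a decorated representation of
$(\wt A,\wt S)$. Up to isomorphism, it is the only decorated representation
$(\ol M,\ol V)$ of $(\wt A,\wt S)$ with the following properties, in which
$\ol\alpha$ and $\ol\beta$ denote the actions of $b^\star$ and $a^\star$:
\begin{enumerate}
\item[(a)] $\ol M_i=M_i$ and $\ol V_i=V_i$ for $i\neq k$, and on these
spaces $[u]$ acts as $u$ for all $u\in\Lambda^\circ$;
\item[(b)] $\ker\ol\alpha=\im\beta$ and $\im\ol\beta=\ker\alpha$;
\item[(c)] $\dim\ol V_k=d(\alpha,\beta)$ and
$d(\ol\alpha,\ol\beta)=\dim V_k$.
\end{enumerate}
\end{proposition}

The equalities (b) appear in the proof of \cite[Theorem~10.13]{dwz}; the
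point here is that (a)--(c) can serve as a definition. Other descriptions
of $\ol M$ are given in \cite{birs,lf}.

\begin{proof}
The formulas for $\ol\alpha$ and $\ol\beta$ give (b) and
$\ol\beta\ol\alpha=-\gamma$. The image of $\ol\alpha$ is the sum of the
first two summands of $\ol M_k$, and the kernel of $\ol\beta$ is the sum of
the first and the last; this gives~(c). Since $a_p^\star b_q^\star$ acts as
$-\gamma_{p,q}\in\m$, a path of length $2r+2$ in $\wt A$ has a subpath
acting as an element of~$\m^r$. So long paths act by zero, and $\ol M$ is
an $\RR{\wt A}$-module satisfying~(a). We have
$\partial_c\wt S=[\partial_cS]$, which acts by zero. The derivatives of
$\wt S$ with respect to the entries of $[ba]$, $a^\star$ and $b^\star$ act
as the entries of $\gamma+\ol\beta\ol\alpha$, $\ol\alpha\beta\alpha$ and
$\beta\alpha\ol\beta$, and these also vanish.

Conversely, in any decorated representation satisfying (a), the derivatives
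with respect to the entries of $[ba]$ force $\ol\beta\ol\alpha=-\gamma$. By
Lemma~\ref{lem:factor}, conditions (b) and (c) then determine
$(\ol M_k,\ol\alpha,\ol\beta)$ and $\ol V_k$ up to isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rep}]
{\bf Step 1: $\mu_k$ is well defined.}
Suppose that $M=\varphi^*M'$ and $V=V'$ for a right-equivalence $\varphi$,
and let $(\ol{M'},\ol{V'})=\wt\mu_k(M',V')$. By Lemma~\ref{lem:chain}, the
pair $(\wt\varphi^*\ol{M'},\ol{V'})$ is a decorated representation of
$(\wt A,\wt S)$. Let $\ol\alpha$ and $\ol\beta$ be its maps at~$k$. By
\eqref{eq:CD} and \eqref{eq:phi-tilde}, it satisfies (a), and
$$\alpha=\alpha'C,\qquad\beta=D\beta',\qquad
\ol\alpha=\ol{\alpha'}D^{-1},\qquad\ol\beta=C^{-1}\ol{\beta'},$$
where $C$ and $D$ act through~$M'$. As $C$ and $D$ are invertible, (b) and
(c) pass from the primed maps to the unprimed ones. By
Proposition~\ref{pr:char}, our pair is isomorphic to
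$\wt\mu_k(\mathcal M)$. So $\wt\mu_k$ respects right-equivalence, and by
\eqref{eq:red} so does~$\mu_k$.

{\bf Step 2: $\mu_k$ is an involution.}
The arrows of a trivial summand avoid $k$ and act by zero, so they do not
affect (a)--(c). By Step~1 and \eqref{eq:red}, $\mu_k^2(\mathcal M)$ is
therefore right-equivalent to the reduced part of
$(L,V'')=\wt\mu_k^2(\mathcal M)$. The splitting \eqref{eq:twice} shows that
this reduced part is $(\varepsilon^*L,V'')$.

By (a), it agrees with $(M,V)$ at the vertices other than $k$ and on the
arrows~$c$. Let $\alpha''$ and $\beta''$ be the actions of $a$ and $b$ on
$\varepsilon^*L$; they are the actions of $a$ and $-b$ on~$L$. The entries
of $Y=[ba]+ba$ lie in $J(T)$, and $[ba]$ acts on $L$ as $\beta\alpha$, so
$\beta''\alpha''=\beta\alpha$. Applying (b) and (c) to each of the two
mutations, we obtain
\begin{align*}
\ker\alpha''&=\im\ol\beta=\ker\alpha,&
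d(\alpha'',\beta'')&=\dim\ol V_k=d(\alpha,\beta),\\
\im\beta''&=\ker\ol\alpha=\im\beta,&
\dim V''_k&=d(\ol\alpha,\ol\beta)=\dim V_k.
\end{align*}
Thus $V''\cong V$, and Lemma~\ref{lem:factor} gives
$\varepsilon^*L\cong M$.
\end{proof}

\end{document}
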